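\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\head}[1]{\medskip\noindent{\it #1}.}

\title{Exact equivalence between finite-range and zero-range one-dimensional Bose gases, up to three- and higher-body forces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
One-dimensional hard spheres are known to be equivalent to bosons with a momentum-dependent contact interaction. We extend this equivalence to finite-range pair potentials of arbitrary shape, provided that they have a finite scattering length and no bound state. We prove that every such potential can be supplemented by finite-range forces among three or more particles so that the gas is solved exactly by the Bethe {\it ansatz} of the contact model with the same phase shift. The added forces depend neither on the total particle number nor on the length of the ring, and they leave the two-body Hamiltonian unchanged. The resulting Hamiltonian is self-adjoint, its Bethe states form an orthonormal basis, and their normalization is given by the Gaudin determinant. The proof shows that a causal phase shift defines a zero-range gas of pointlike molecules with internal states. For hard spheres no molecules form and no forces are added.
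\end{abstract}

\section{Introduction}
Few interactions make a one-dimensional Bose gas exactly solvable. Among those of finite range, the standard examples are hard spheres \cite{Girardeau} and the delta potential \cite{LiebLiniger}. For the repulsive delta gas on a ring, the Bethe states are known to be complete \cite{Dorlas} and their norms are known \cite{Gaudin,Korepin}. For any other potential one can still insert the two-body phase shift into the Bethe equations \cite{Sutherland}, but it is then unclear which Hamiltonian, if any, these equations solve.

Valiente \cite{Valiente} approached the question through momentum-dependent contact interactions. He showed that one such pseudopotential reproduces the hard-sphere states outside the cores, and proposed using others as integrable approximations to general potentials. These pseudopotentials are not Hermitian, and a momentum-dependent coupling derived from a Hermitian two-channel model does not by itself give an integrable three-body problem \cite{Yurovsky,Kristensen}. For general potentials, equivalences have since been obtained in the low-energy regime \cite{Valiente2} and, rigorously, for the first correction to the dilute ground-state energy \cite{ARS}. In a parallel development, rods of either sign of length were identified with $T\bar T$ deformations \cite{CardyDoyon}, and generalized deformations were proposed that produce arbitrary scattering phases \cite{DDY}. Doyon, H\"ubner and Yoshimura \cite{DHY} realized these as explicit classical gases with short-range many-body forces, and left their quantization open. We know of no published construction of a local, self-adjoint and exactly solvable quantum gas with a general prescribed pair potential.

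In this Letter we give such a construction. The contact model of \cite{Valiente} turns out to lack a set of states, which describe clusters of particles in contact. Once these are included, it becomes a self-adjoint zero-range gas. We then map this gas unitarily onto the physical Hilbert space. The result agrees with the true Hamiltonian on isolated particles and pairs, has finite range, and has exactly the Bethe spectrum for all particle numbers.

\section{System Hamiltonians}
We set $\hbar=2m=1$ and consider $N$ bosons with
\be
H=-\sum_{j=1}^N\partial_j^2+\sum_{j<l}V(|x_j-x_l|).
\ee
The interaction has a hard core of diameter $d\ge0$, and a real, bounded, measurable tail $V(r)$ which vanishes for $r\ge R$, where $R\geq d$. At relative distance $r=d$ we impose either $\psi=0$ or $\partial_r\psi=c\psi$ with $c$ real. Hard spheres correspond to $d=R$ and $\psi=0$. For $d=0$ the second condition represents a term $4c\,\delta(x)$, which is absent if $c=0$.

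On the line, $H_N$ acts in $L^2(Y_N)$, where $Y_N=\{x: x_{j+1}-x_j>d\}$. On a ring of length $L$ we also require $x_1+L-x_N>d$, identify $x$ with
\be
\tau x=(x_2,\dots,x_N,x_1+L),
\ee
and write $H_{N,L}$. We always assume that $\Lambda\equiv L-NR>0$. Below, $\one=(1,\dots,1)$, $K=\sum_jk_j$, $q_{jl}=(k_l-k_j)/2$ and $\hat f(k)=\int f(z)e^{-ik\cdot z}dz$.

\section{Two-body problem}
For two particles $H_2=K^2/2+2h$, with $h=-\partial_r^2+V/2$ on $(d,\infty)$. Let $\varphi(q,r)$ solve $h\varphi=q^2\varphi$ with fixed real, nonzero initial data obeying the boundary condition. Define
\be
F(q)=\varphi'(q,R)-iq\varphi(q,R),\qquad s(q)=-F(-q)/F(q).
\ee
We assume throughout that there is no bound state, $h\ge0$, and that the scattering length is finite, $F(0)\neq0$. Both conditions hold for every nonzero repulsive pair potential. We choose the sign of $\varphi$ so that $F(0)>0$. For real $q$ and $r\ge R$,
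\be
q\varphi(q,r)/|F(q)|=\sin[qr+\theta(q)],\qquad s(q)=-e^{2i[\theta(q)+qR]},\label{phase}
\ee
where the phase shift $\theta$ is smooth and odd. We need three classical facts.

(A) The Volterra equation for $\varphi$ shows that $F$ is entire, with $|F(q)|\le C(1+|q|)e^{(R-d)|\mathrm{Im}\,q|}$. Multiplication by $F$ is therefore convolution with a compactly supported distribution. For real $q$ we have $F(-q)=\overline{F(q)}$ and $|F|\ge1/C$. Indeed, $|F|^2$ is the value at $r=R$ of $\varphi'^2+q^2\varphi^2$. This value never vanishes, and the logarithmic derivative in $r$ is bounded by $|V|/2|q|$. Hence $1/F$, $s$ and $\theta$ have polynomially bounded derivatives of all orders.

(B) The function $s$ is analytic and bounded by one in the upper half-plane. This is the causality condition \cite{vanKampen,Wigner}. To see it, integrate by parts on $(d,R)$ to get
\be
|F(q)|^2-|F(-q)|^2=4\,\mathrm{Im}\,q\,\Big(Q+|q|^2\int_d^R|\varphi|^2\Big),
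\ee
where $Q=\int_d^R(|\varphi'|^2+\frac12V|\varphi|^2)+c|\varphi(q,d)|^2$. Extending $\varphi$ by a constant beyond $R$ and cutting it off slowly shows that $h\ge0$ implies $Q\ge0$, and the claim follows. The Cauchy-Riemann equations then give $\theta'+R\ge0$ on the real axis.

(C) Put $\xi=r-R$ and $\chi(q,r)=-2iq\varphi(q,r)/F(q)$, so that $\chi=e^{-iq\xi}+s(q)e^{iq\xi}$ for $\xi\ge0$. By the eigenfunction expansion of $h$ \cite{ReedSimon}, the map
\be
\widehat{W\psi}(q)=2^{-1/2}\int_d^\infty\chi(q,r)\psi(r)\,dr\label{W}
\ee
is unitary from $L^2(d,\infty)$ onto the functions $f\in L^2(\R,d\xi)$ with $\hat f(q)=s(q)\hat f(-q)$. It turns $h$ into $-\partial_\xi^2$.

In the sense of \cite{Valiente}, the contact interaction with the same phase shift is $\delta(x)g(\hat q)$, with $g(q)=4q\cot\theta(q)$. Its Bethe equations on the ring are
\be
\Theta_j(k)\equiv k_jL+2\sum_{l\ne j}\theta(q_{lj})+\pi(N-1)\in2\pi\Z,\label{BE}
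\ee
and its Bethe functions are
\be
\Psi_k(x)=\frac{1}{\sqrt{\det G(k)}}\sum_{\sigma\in S_N}\sgn\sigma\,
\exp\Big[i\sum_jk_{\sigma j}x_j+i\sum_{j<l}\theta(q_{\sigma j,\sigma l})\Big].\label{BA}
\ee
Here $G_{jl}=\partial\Theta_j/\partial k_l$ is the Gaudin matrix. We can rewrite
\be
\Theta_j=\Theta_j^0+RK,\qquad
\Theta^0_j=\Lambda k_j+2\sum_{l\ne j}[\theta(q_{lj})+Rq_{lj}]+\pi(N-1).\label{Theta0}
\ee
By (B), both $G$ and $G^0=\partial\Theta^0/\partial k$ are symmetric matrices bounded below by $\Lambda$. As in \cite{YangYang}, $\Theta$ and $\Theta^0$ are then diffeomorphisms of $\R^N$. Moreover, $\Theta_j-\Theta_l$ has the sign of $k_j-k_l$. Thus (\ref{BE}) has exactly one real solution $k_1<\dots<k_N$ for each strictly increasing $N$-tuple of integers.

\section{Definition of finite-range completions}
Center a rod of length $R$ on each particle. Whenever two neighboring rods overlap, replace them by one rod of their total length, centered at the center of mass of the particles they carry. Repeat until no overlap remains. We shall see that, for almost every configuration, the outcome does not depend on the order of the steps. We call the particles on one final rod a {\it molecule}. A similar center-of-mass rule appears in the classical models of \cite{DHY}. For an interval $I$, let $\LL_n(I)\subset L^2(Y_n)$ consist of the functions supported on configurations whose final rods all lie in $I$.

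\head{Definition} A {\it finite-range completion} of $V$ is a family of self-adjoint operators $\tilde H_N$ and $\tilde H_{N,L}$, acting in the same spaces as $H_N$ and $H_{N,L}$, with two properties.

(i) $\tilde H_1=H_1$ and $\tilde H_2=H_2$.

(ii) Let $I_1<\dots<I_t$ be disjoint bounded intervals, let $n_1+\dots+n_t=N$, and put $\LL=\LL_{n_1}(I_1)\otimes\dots\otimes\LL_{n_t}(I_t)$. Then the $\psi\in\LL$ in the domain of $\tilde H_{n_1}+\dots+\tilde H_{n_t}$ are dense in $\LL$, and each of them satisfies
\be
\tilde H_N\psi=(\tilde H_{n_1}+\dots+\tilde H_{n_t})\psi\in\LL.\label{cluster}
\ee
The same equation holds with $\tilde H_{N,L}$ on the left if all the intervals lie in one interval of length $L$.

\medskip
The rods of $n$ particles extend at most $nR/2$ beyond the outermost particles. Property (ii) therefore says that groups of $n$ and $n'$ particles decouple exactly at distances larger than $(n+n')R/2$. It also says that the Hamiltonian of a group is the same in every system containing it. By (i), isolated particles and pairs evolve under the true Hamiltonian. In this sense a completion differs from $H$ only by finite-range forces among three or more particles.

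\section{Equivalence between finite-range and contact interactions}
Let $\Omega$ be the set of ring configurations in which no molecule has more than two particles. In (\ref{BA}), the two terms that exchange the momenta of neighbors $j$ and $j+1$ combine into a multiple of $\sin[qr+\theta(q)]$, where $r=x_{j+1}-x_j$ and $q=q_{\sigma j,\sigma(j+1)}$. We extend $\Psi_k$ from the region where all gaps exceed $R$ to $\Omega$ by replacing this sine with $q\varphi(q,r)/|F(q)|$ for each two-particle molecule. The extended function solves the true Schr\"odinger equation in the interior of $\Omega$.

\head{Theorem 1} Every interaction in the above class has a finite-range completion with the following property. For all $N$ and all $L>NR$, the operator $\tilde H_{N,L}$ has an orthonormal basis of eigenfunctions labeled by the real solutions $k_1<\dots<k_N$ of (\ref{BE}). The eigenfunction with label $k$ has energy $\sum_jk_j^2$ and equals $\Psi_k$ on $\Omega$. If $d=R$, then $\tilde H_{N,L}=H_{N,L}$.

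\medskip
Remarks: (i) The theorem implies an identity which makes no reference to the added forces,
\be
\sum_k\Big|\int_\Omega\overline{\Psi_k}\,\psi\Big|^2=\int_\Omega|\psi|^2\qquad\text{for all }\psi\in L^2(\Omega).
\ee
The asymptotic Bethe functions thus obey an exact completeness relation on $\Omega$, even if $H$ is not integrable. (ii) The added forces are operators on the coordinates of a cluster, and need not be multiplicative potentials. They are not unique, but the spectrum and the eigenfunctions on $\Omega$ are the same for all the choices made below.

The next two sections construct the zero-range gas, using only (A) and (B). The section after them transfers it to the physical space.

\section{Many-body problem}
Let $U_\sigma f(z)=f(\sigma^{-1}z)$ for $f\in L^2(\R^N)$, where $(\sigma z)_j=z_{\sigma^{-1}j}$. With the Fourier multiplier $\FF=\prod_{j<l}F(q_{jl})$, define
\be
T_\sigma=\sgn\sigma\;\FF^{-1}U_\sigma\FF
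=\Big[\prod_{j<l,\ \sigma^{-1}j>\sigma^{-1}l}s(q_{jl})\Big]U_\sigma .\label{T}
\ee
The first form shows that $T$ is a representation of $S_N$, and the second that it is unitary. Let $P=\sum_\sigma T_\sigma/N!$ and $\HH_N=PL^2(\R^N)$. This is the $s$-symmetric space used in factorized scattering \cite{LiguoriMintchev,Lechner}. It consists of the $f$ for which $\FF\hat f$ is antisymmetric. Each $T_\sigma$ commutes with the Laplacian, with translations along $\one$, and with functions of the mean $X=\sum_jz_j/N$. Symmetrizing a consecutive group of variables before applying $P$ does not change the result.

Let $e_j$ denote the unit vectors. By (B) and the Paley-Wiener theorem, the multiplier $s(q_{jl})$ {\it moves supports only in the direction} $e_j-e_l$. That is, if $f$ is supported in $Z$, then $s(q_{jl})f$ is supported in the closure of $Z+\R_+(e_j-e_l)$.

A {\it head} of $z$ is a string $(z_1,\dots,z_n)$ and a {\it tail} is a string $(z_{N-n+1},\dots,z_N)$, with $1\le n\le N$. For $j<l$, a move along $e_j-e_l$ never lowers a head sum and never raises a tail sum. Let $\HH_N(\alpha,\beta)$ consist of the $f\in\HH_N$ supported where all head means are at least $\alpha$ and all tail means are at most $\beta$. The endpoints may be infinite, and $\HH_0(\alpha,\beta)=\mathbb C$.

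\head{Lemma 1} $P$ maps $\HH_n(\alpha,\beta)\otimes\HH_{n'}(\alpha,\beta)$ into $\HH_{n+n'}(\alpha,\beta)$.

\head{Proof} On this space $P$ is the average of $T_\sigma$ over the shuffles, that is, the permutations which preserve the order within each of the two groups. A head of a shuffled point is the union of a head of each group, one of which may be empty. The same is true of tails. Hence $U_\sigma$ produces a function with the required support, and the factors $s(q_{jl})$ in (\ref{T}) preserve this property. QED.

\medskip
Call $z\in\R^n$ {\it fused} if each of its head means is at least its total mean $y$. Equivalently, $z=y\one+u$, with $u$ in the cone $\Gamma_n$ generated by the vectors $e_j-e_{j+1}$. The tail means of a fused point are at most $y$. We normalize the measure on $\Gamma_n$ by $dz=dy\,du$. The operators $T_\sigma$ act on functions of $u$ alone, and we define the {\it internal space}
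\be
\mathcal K_n=\{f\in L^2(\Gamma_n): T_\sigma f=f\text{ for all }\sigma\in S_n\},\qquad\mathcal K_1=\mathbb C,
\ee
where $f$ is extended by zero outside $\Gamma_n$.

Every $z\in\R^N$ splits uniquely into consecutive fused blocks with means $y_1<\dots<y_p$. These blocks are the maximal linear pieces of the greatest convex minorant of $n\mapsto z_1+\dots+z_n$. For block sizes $\nu=(n_1,\dots,n_p)$, let
\be
M_\nu=L^2(y_1<\dots<y_p)\otimes\mathcal K_{n_1}\otimes\dots\otimes\mathcal K_{n_p}\subset L^2(\R^N).
\ee
This is the space of $p$ ordered, pointlike molecules with internal states. On $M_\nu$ define $\iota=(N!/\prod_jn_j!)^{1/2}P$.

\head{Theorem 2} The map $\iota$ is unitary from $\bigoplus_\nu M_\nu$ onto $\HH_N$. It maps the states with all $y_j\in(\alpha,\beta)$ onto $\HH_N(\alpha,\beta)$. In particular, for $\alpha<\gamma<\beta$,
\be
\HH_N(\alpha,\beta)=\bigoplus_{n=0}^NP\big[\HH_n(\alpha,\gamma)\otimes\HH_{N-n}(\gamma,\beta)\big].\label{cut}
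\ee

This is an analytic counterpart of the Harder-Narasimhan filtration \cite{HN}, with position in the role of slope. Related decompositions occur in Arthur's truncation \cite{Arthur} and in shuffle algebras \cite{Negut}. The support argument below is a form of the contour shifts used for the delta gas in \cite{HeckmanOpdam}.

\head{Proof} {\it Isometry.} Let $f\in M_\nu$ and $f'\in M_{\nu'}$, and let $S_\nu$ be the group of permutations within the blocks of $\nu$. It suffices to show that $\langle f,T_\sigma f'\rangle=0$ unless $\nu=\nu'$ and $\sigma\in S_\nu$. The scalar product depends only on the double coset $S_\nu\sigma S_{\nu'}$. Choose the element of this coset with the fewest inversions. Then $\sigma^{-1}$ is increasing on the blocks of $\nu$, and $\sigma$ is increasing on those of $\nu'$.

Write points of the supports of $f$ and $f'$ as $\bar y+u$ and $\bar y'+u'$. Here $\bar y$ is the nondecreasing vector whose $j$th entry is the mean of the block containing $j$, and likewise for $\bar y'$. The function $T_\sigma f'$ is supported in the closure of the points $\sigma\bar y'+\sigma u'+v$, where $v$ is a nonnegative combination of the $e_j-e_l$ with $j<l$ and $\sigma^{-1}j>\sigma^{-1}l$. Put $\eta=\sigma\bar y'-\bar y$, so that
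\be
\eta_j-\eta_l=(\bar y'_{\sigma^{-1}j}-\bar y'_{\sigma^{-1}l})+(\bar y_l-\bar y_j).
\ee
This difference is nonnegative for the pairs occurring in $v$. It is nonpositive if $j$ and $l=j+1$ lie in one block of $\nu$. It is nonnegative if $j=\sigma(b)$ and $l=\sigma(b+1)$, with $b$ and $b+1$ in one block of $\nu'$. Hence $\eta\cdot v\ge0$, $\eta\cdot u\le0$ and $\eta\cdot\sigma u'\ge0$, which gives
\be
\eta\cdot[(\sigma\bar y'+\sigma u'+v)-(\bar y+u)]\ge|\eta|^2.
\ee
The two points are therefore at least $|\eta|$ apart. Now $\eta=0$ forces $\bar y=\bar y'$, and then $\nu=\nu'$ and $\sigma\in S_\nu$. By density, we may assume that the block means range over compact subsets of their open domains. In all the other cases $|\eta|$ is then bounded away from zero, so the supports are disjoint.

{\it Localization.} Suppose that $\iota$ is onto for a given $N$. States with all $y_j\in(\alpha,\beta)$ are mapped into $\HH_N(\alpha,\beta)$ by Lemma 1. If $f\in M_\nu$ is supported where $y_1<\alpha$ or $y_p>\beta$, it is orthogonal to $\HH_N(\alpha,\beta)$ by the support condition, and so is $Pf$. This proves the second statement for that $N$. Sorting the molecules by the side of $\gamma$ on which they lie gives (\ref{cut}).

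{\it Surjectivity.} The case $N=1$ is trivial. Assume the theorem for fewer than $N$ particles, and let $\psi\in\HH_N$ be orthogonal to the range of $\iota$. Let $\psi_\gamma$ be $\psi$ times the indicator function of $X>\gamma$. It also lies in $\HH_N$ and is orthogonal to that range.

First, $\psi_\gamma$ is orthogonal to $\HH_n(-\infty,\gamma)\otimes\HH_{N-n}(\gamma,\infty)$ for $1\le n\le N$. For $n<N$, this is because $P$ maps that space into the range of $\iota$, by the induction hypothesis. For $n=N$, it is because its elements are supported in $X\le\gamma$.

Second, $\psi_\gamma$ is orthogonal to $\HH_n(-\infty,\gamma)\otimes\HH_{N-n}$ for $1\le n<N$. To see this, cut the second factor at $\gamma$ using (\ref{cut}), and absorb its left part into the first factor using Lemma 1. This reduces the claim to the previous one.

Third, let $1\le t<N$, and let $f\in\HH_t$ be supported where the mean of its $t$ variables is less than $\gamma$. Such an $f$ is orthogonal to $\HH_t(\gamma,\infty)$, so only terms with $n\ge1$ appear when it is cut at $\gamma$. By the second step, $\psi_\gamma$ is orthogonal to $f\otimes f'$ for every $f'\in\HH_{N-t}$. Since $\psi_\gamma\in\HH_t\otimes\HH_{N-t}$, it vanishes wherever the head of length $t$ has mean less than $\gamma$.

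Letting $\gamma$ run over the rationals, we find that $\psi$ is supported on fused points. Thus $\psi\in M_{(N)}$, which lies in the range of $\iota$, and so $\psi=0$. QED.

\section{Momentum space}
To pass to the ring we evaluate Fourier transforms at Bethe roots. The following lemma allows this.

\head{Lemma 2} Let $\alpha$ and $\beta$ be finite. For $f\in\HH_N(\alpha,\beta)$, the function $\hat f$ is smooth with polynomially bounded derivatives, and $f\mapsto\hat f(k)$ is continuous for each $k$. The same holds for tensor products of such spaces. The Schwartz functions in $\HH_N(\alpha,\beta)$ are dense in it.

\head{Proof} On the support of $f$ we have $z_1\ge\alpha$ and $z_N\le\beta$. By (A), the distribution $\FF f$ is supported where $z_1\ge\alpha-C$ and $z_N\le\beta+C$, with $C$ independent of $f$. Being antisymmetric, it is supported in a fixed cube. Its Fourier transform is therefore smooth, has polynomially bounded derivatives, and depends continuously on $f$ at each point. By (A), division by $\FF$ preserves these properties. For a tensor product, apply the argument to each group of variables.

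By Theorem 2, the union of the spaces $\HH_N(\alpha+\epsilon,\beta-\epsilon)$ over $\epsilon>0$ is dense. Convolution with a smooth radial function supported in a ball of radius less than $\epsilon$ commutes with all $T_\sigma$. It maps each of these spaces to Schwartz functions in $\HH_N(\alpha,\beta)$. QED.

\medskip
Let $\BB^0$ be the set of $k\in\R^N$ with $\Theta^0(k)\in2\pi\Z^N$, and $\BB^0_<$ its strictly increasing elements. Define
\be
(J^0f)(k)=\big[N!/\det G^0(k)\big]^{1/2}\hat f(k),\qquad k\in\BB^0_<.
\ee

\head{Theorem 3} The map $J^0$ is unitary from $\HH_N(0,\Lambda)$ onto $\ell^2(\BB^0_<)$.

\medskip
For $N=2$ this is essentially the sampling theorem for de Branges spaces \cite{deBranges}. We use Poisson summation over Bethe roots, a tool recently applied to Gaudin-type norm formulas by van Diejen \cite{vanDiejen}.

\head{Proof} For $m\in\Z^N$ define the unitary multiplier
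\be
T_m=e^{-im\cdot\Theta^0}=e^{-i\Lambda m\cdot k}\prod_{j<l}s(q_{jl})^{m_j-m_l}.
\ee
It satisfies $T_m^*=T_{-m}$ and $T_\sigma T_mT_\sigma^{-1}=T_{\sigma m}$. Let $\sigma_n$ be the cyclic permutation that moves the first $n$ coordinates to the last $n$ places. From (\ref{T}),
\be
T_mT_{\sigma_n}=e^{-i\Lambda m\cdot k}\Big[\prod_{j<l}s(q_{jl})^{\kappa_{jl}}\Big]U_{\sigma_n},\label{TT}
\ee
where $\kappa_{jl}=m_j-m_l+1$ if $j\le N-n<l$, and $\kappa_{jl}=m_j-m_l$ otherwise.

{\it Isometry.} Let $f\in\HH_N(0,\Lambda)$ be a Schwartz function. By (A) and $G^0\ge\Lambda$, the function $|\hat f|^2/\det G^0$ is a Schwartz function of the variable $\Theta^0$. Poisson summation in that variable gives
\be
\sum_{k\in\BB^0}\frac{|\hat f(k)|^2}{\det G^0(k)}=\sum_{m\in\Z^N}\langle f,T_mf\rangle.\label{Poisson}
\ee
The left side is $\|J^0f\|^2$, because $|\hat f|$ is symmetric and vanishes when two momenta coincide.

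We claim that all terms with $m\ne0$ vanish. Changing the sign of $m$ and permuting its entries, we may assume that $m_1\le\dots\le m_N$ and $m_N\ge1$. Let $n$ be the number of positive entries. Then $T_mf=T_mT_{\sigma_n}f$, and every exponent $\kappa_{jl}$ in (\ref{TT}) is nonpositive. Consider the sum of the last $n$ coordinates. On the support of $U_{\sigma_n}f$ it is nonnegative. The factors $s(q_{jl})^{-1}=s(q_{lj})$ cannot lower it, and the translation by $\Lambda m$ raises it by at least $n\Lambda$. On the support of $f$, however, it is at most $n\Lambda$. The two supports thus meet in a null set, which proves the claim.

Hence $\|J^0f\|=\|f\|$. By Lemma 2 this extends to all of $\HH_N(0,\Lambda)$.

{\it Cyclic moves.} Take $m=(0,\dots,0,1,\dots,1)$ with $n$ ones. All exponents in (\ref{TT}) vanish, so $\Phi'=T_mT_{\sigma_n}\Phi$ is given by
\be
\Phi'(z_{n+1},\dots,z_N,z_1+\Lambda,\dots,z_n+\Lambda)=\Phi(z_1,\dots,z_N).\label{move}
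\ee
The multiplier $T_m$ equals one on the permutation-invariant set $\BB^0$. Therefore, whenever $\hat\Phi$ is continuous,
\be
J^0P\Phi'=J^0P\Phi.\label{cyclic}
\ee

{\it Surjectivity.} Let $f\in\HH_N(0,(M+1)\Lambda)$ with an integer $M\ge1$. Cut it at $M\Lambda$ using (\ref{cut}). In each term, use the inverse of the move (\ref{move}) to shift the right factor by $-\Lambda$ and place it first. Both factors are now localized in $(0,M\Lambda)$. By Lemma 1 and (\ref{cyclic}), we obtain an element of $\HH_N(0,M\Lambda)$ with the same image under $J^0$. The move with $n=N$ is the translation by $\Lambda\one$. Translating and iterating, we see that $J^0\HH_N(\alpha,\beta)\subset J^0\HH_N(0,\Lambda)$ for all finite $\alpha$ and $\beta$.

By Lemma 1, the closed space $J^0\HH_N(0,\Lambda)$ therefore contains $J^0P\Phi$ for every $\Phi\in C_c^\infty(\R^N)$. Suppose that $b\in\ell^2(\BB^0_<)$ is orthogonal to all these vectors. Written out, this says that a measure carried by the distinct points $\sigma k$, $k\in\BB^0_<$, annihilates every $\hat\Phi$. Its weights have modulus $|b_k|/\sqrt{\det G^0(k)}$. The measure is tempered, since $\BB^0$ has polynomial growth, and the $\hat\Phi$ are dense in Schwartz space. So the measure vanishes, and $b=0$. QED.

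\section{From pointlike molecules to the physical gas}
We first determine the size of the internal spaces.

\head{Lemma 3} We have $\mathcal K_2=WL^2(d,R)$. For $n\ge2$, the space $\mathcal K_n$ is zero if $d=R$ and infinite-dimensional if $d<R$.

\head{Proof} For $n=2$ put $\xi=z_2-z_1$, so that $\Gamma_2$ is the half-line $\xi\le0$. If $\psi$ is supported in $r>R$, then (\ref{W}) reads $W\psi=\sqrt2P\psi$. A $T$-invariant function is orthogonal to all these vectors exactly when it vanishes for $\xi>0$. Since $W$ is unitary, $\mathcal K_2=WL^2(d,R)$.

If $d=R$, then $F$ is a polynomial of degree at most one. For $f\in\mathcal K_n$, the antisymmetric distribution $\FF f$ is supported in the intersection of all permutations of $\Gamma_n$, which is $\{0\}$. So $\FF\hat f$ is an antisymmetric polynomial. If it is nonzero, its degree is at least $n(n-1)/2$, which is at least the degree of $\FF$. This contradicts $\hat f\in L^2$.

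If $d<R$, take $\psi\in L^2(d,R)$ and put $w=\widehat{W\psi}$. By the first part, $w$ belongs to the Hardy space $H^2$ of the upper half-plane. The estimate on $\varphi'^2+q^2\varphi^2$ in (A) shows that $\chi(q,r)$ is bounded for real $q$ and $d<r<R$. So $w$ is bounded on the real axis, and hence in the upper half-plane. Consider $\hat f=\prod_{j<l}w(q_{jl})$. The factors with $l=j+1$ form the transform of a function in $L^2(\Gamma_n)$. The other factors are bounded multipliers that move supports only along $e_j-e_l\in\Gamma_n$. Since $Fw$ is odd, $\FF\hat f$ is antisymmetric. Thus $f\in\mathcal K_n$.

The functions $\varphi(q,\cdot)$ with distinct $q>0$ are linearly independent on $(d,R)$, so $w$ can be prescribed at finitely many positive points. The momenta $k^{(t)}=n^t(1,2,\dots,n)$, $t=1,\dots,M$, give disjoint sets of values $q_{jl}$. Choosing $w$ equal to one on one set and zero on the others gives $M$ independent elements of $\mathcal K_n$, for any $M$. QED.

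\head{Proof of Theorem 1} {\it The line.} Introduce the contracted coordinates
\be
z_j=x_j-[j-(N+1)/2]R.
\ee
Suppose that particles $t+1,\dots,t+n$ have mean $y$ in these coordinates. Their rod is then
\be
(y+tR-NR/2,\ y+(t+n)R-NR/2).\label{rod}
\ee
Neighboring rods overlap exactly when their means are out of order, and two fused blocks with means out of order form a fused block. Up to null sets, the molecules are therefore the blocks of $z$ defined before Theorem 2, whatever the order of the steps.

Gaps between different molecules exceed $R$, so the hard core restricts only the internal coordinates. Hence
\be
L^2(Y_N)=\bigoplus_\nu L^2(y_1<\dots<y_p)\otimes\mathcal K'_{n_1}\otimes\dots\otimes\mathcal K'_{n_p},
\ee
where $\mathcal K'_n=L^2(\{u\in\Gamma_n:u_{j+1}-u_j>d-R\})$. In particular, $\mathcal K_1'=\mathbb C$ and $\mathcal K_2'=L^2(d,R)$. For $n\ge2$, the space $\mathcal K'_n$ is zero if $d=R$ and infinite-dimensional otherwise. By Lemma 3 we can fix, once and for all, unitary maps $W_n:\mathcal K_n'\to\mathcal K_n$ with $W_1=1$ and $W_2=W$.

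Applying $W_n$ to each molecule and then applying $\iota$ gives, by Theorem 2, a unitary map $\UU_N:L^2(Y_N)\to\HH_N$. We define
\be
\tilde H_N=\UU_N^{-1}(-\Delta)\,\UU_N.
\ee
For $N=2$, the map $\UU_2$ acts on the relative coordinate as $\sqrt2P=W$ for $r>R$, and as $W$ for $r<R$. Thus $\tilde H_2=H_2$ by (C), and property (i) holds.

By (\ref{rod}) and Theorem 2, $\UU_n$ maps $\LL_n((\alpha,\beta))$ onto $\HH_n(\alpha+nR/2,\beta-nR/2)$. Lemma 2 then gives the density statement in (ii). For $\psi\in\LL$, the molecules of the whole system are those of its groups. Consequently
\be
\UU_N\psi=\Big(N!\Big/\prod_jn_j!\Big)^{1/2}P\,\mathcal T\,(\UU_{n_1}\otimes\dots\otimes\UU_{n_t})\psi,
\ee
where $\mathcal T$ translates each group by a constant. The Laplacian commutes with $P$ and $\mathcal T$, and it does not enlarge supports. This proves (\ref{cluster}).

{\it The ring.} Rescale the center of mass by setting $z^0=z-(NR/L)X\one$, and let $(Df)(z^0)=(L/\Lambda)^{1/2}f(z)$. This map is unitary and commutes with all $T_\sigma$. It leaves the block structure and the internal coordinates unchanged. With $k^0=k+(RK/\Lambda)\one$, direct substitution gives
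\be
\widehat{Df}(k^0)=(\Lambda/L)^{1/2}\hat f(k),\qquad
\Theta^0(k^0)=\Theta(k),\qquad
\det G^0(k^0)=(\Lambda/L)\det G(k).
\ee
Thus $J=J^0D$ is the map $(Jf)(k)=[N!/\det G(k)]^{1/2}\hat f(k)$, with $k$ running over the increasing solutions of (\ref{BE}).

In the new coordinates, $\tau$ acts as $z^0\mapsto(z_2^0,\dots,z_N^0,z_1^0+\Lambda)$. A ring configuration is therefore a sequence with $z^0_{j+N}=z^0_j+\Lambda$, taken up to a shift of the labels. It splits periodically into fused blocks with increasing means. For almost every configuration, exactly one labeling starts at the beginning of a block and has block means $0<y^0_1<\dots<y^0_p<\Lambda$. Conversely, every line configuration with such means extends to a ring configuration with the same molecules. These line configurations thus form a fundamental domain $Y^0$ for $\tau$, and we identify the ring space with $L^2(Y^0)$.

By Theorem 2, $D\,\UU_N$ maps $L^2(Y^0)$ onto $\HH_N(0,\Lambda)$. By Theorem 3, the restriction $\UU_{N,L}$ of $J\UU_N$ to $L^2(Y^0)$ is unitary. We define
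\be
\tilde H_{N,L}=\UU_{N,L}^{-1}\Big(\sum_jk_j^2\Big)\UU_{N,L}.
\ee
This operator is self-adjoint, with the stated eigenvalues and an orthonormal basis of eigenfunctions.

Now let $\psi$ be a line wave function whose rods lie in a given interval of length $L$, and regard it as a ring wave function. Each of its configurations is brought into $Y^0$ by a bounded number of moves (\ref{move}) or their inverses, each carrying one whole molecule around the ring. Split $\psi$ according to its block sizes and the number of moves. Equation (\ref{cyclic}) then shows that $\UU_{N,L}\psi=J\UU_N\psi$. Since $J$ turns $-\Delta$ into $\sum_jk_j^2$, equation (\ref{cluster}) on the ring follows from its version on the line.

{\it The eigenfunctions.} The eigenfunction with label $k$ is the complex conjugate of the kernel of $\psi\mapsto(\UU_{N,L}\psi)(k)$. If $\psi$ is supported where all gaps exceed $R$, then $\UU_N\psi=\sqrt{N!}\,P\psi$, and (\ref{T}) gives
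\be
(\UU_{N,L}\psi)(k)=\frac{1}{\FF(k)\sqrt{\det G(k)}}\sum_\sigma\sgn\sigma\;\FF(\sigma k)\int\psi\,e^{-i\sigma k\cdot z}dz.\label{kernel}
\ee
We have $k\cdot z=k\cdot x-R\sum_{j<l}q_{jl}$ and $e^{-iqR}\,\overline{F(q)}=|F(q)|e^{i\theta(q)}$, and $|\FF|$ is symmetric. So the conjugate kernel is (\ref{BA}), up to a constant phase which we absorb.

Suppose next that $\psi$ is supported on configurations with $t$ two-particle molecules in given places, all other molecules being single. Then $\UU_N\psi=\sqrt{N!}\,2^{-t}P(\sqrt2W)^{\otimes t}\psi$. The previous expression can be written in the same form, because $P=P(1+T)/2$ for each transposition $T$ of neighbors, and $\sqrt2W=1+T$ on functions supported in $r>R$. The kernel is therefore continued to $r<R$ by the function $\chi(q,r)$ of (\ref{W}). This is the extension of $\Psi_k$ to $\Omega$ defined above.

Finally, if $d=R$, almost every configuration has all gaps larger than $R$. The functions (\ref{BA}) are smooth, obey the boundary condition by (\ref{phase}), and are $\tau$-invariant by (\ref{BE}). They form a complete set of eigenfunctions of $H_{N,L}$ with energies $\sum_jk_j^2$, so $\tilde H_{N,L}=H_{N,L}$. QED.

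\section{Hard spheres and the extended hard-sphere gas}
For hard spheres of diameter $a=d=R$ we have $\theta=-qa$ and $g(q)=-4q\cot qa$. Theorem 1 then contains the equivalence of \cite{Valiente} on the ring, together with completeness and normalization. For $d=R=0$ and $c>0$ it gives the completeness theorem \cite{Dorlas} and the norm formula \cite{Gaudin,Korepin} of the Lieb-Liniger gas. These special cases were known. They need no added forces because, by Lemma 3, they have no molecules.

The extended hard-sphere gas of \cite{Valiente} with $a<0$ corresponds to $R=0$ and $F(q)=e^{-iq|a|}$. This function is entire of exponential type and has modulus one on the real axis, and it satisfies (B). Theorems 2 and 3 therefore realize that model as a self-adjoint zero-range gas of molecules. For $a>0$, the amplitude $-e^{-2iqa}$ is unbounded in the upper half-plane, and (B) holds only after removing a length $R\ge a$ per particle. This accounts for the restriction to the outside of the cores in \cite{Valiente}.

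\section{Concluding remarks}
We have extended the equivalence between hard spheres and contact interactions to finite-range potentials of arbitrary shape with a finite scattering length and no bound state. Each such potential is the exact two-body part of a self-adjoint, finite-range gas whose ring spectrum is given by the asymptotic Bethe equations. The proof of (\ref{cluster}) applies equally to the charges $\sum_jk_j^n$, since these act on $\HH_N$ as differential operators that are additive over groups. The completed gas therefore has commuting finite-range conservation laws of every order. This provides the integrable reference systems proposed in \cite{Valiente} as Hamiltonians on the physical Hilbert space, and gives a quantum counterpart of the classical gases of \cite{DHY}.

We do not claim that the original Hamiltonian is integrable when $d<R$, and we have not estimated the size of the added forces. Potentials with bound states violate (B) and are not covered; this excludes the attractive delta gas and its super Tonks-Girardeau branch. It remains open whether the maps $W_n$ for $n\ge3$ can be chosen so that $\tilde H-H$ is a controlled perturbation.

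\end{document}
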